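# The exact complexity of Haar null sets without $\mathbf\Pi^0_\xi$ hulls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a non-locally compact abelian Polish group and $2\le\xi<\omega_1$. We determine the least complexity of a Haar null subset of $G$ that is not contained in any $\mathbf\Pi^0_\xi$ Haar null set. It is $\mathbf\Sigma^0_\xi$ if $\xi$ is a limit ordinal, and the class of differences of two $\mathbf\Pi^0_\xi$ sets if $\xi$ is a successor. In particular, every $F_\sigma$ Haar null set lies in a $G_\delta$ Haar null set. This answers two questions of Elekes and Vidnyánszky and a question of Nagy. We also solve the corresponding problem for Haar meager sets.

## 1. Introduction

Throughout, $G$ is an abelian Polish group with a complete invariant metric $d$, and $|g|=d(g,0)$. Following Christensen [Ch], a set is *Haar null* if it lies in a Borel set $B$ for which some Borel probability measure $\nu$ satisfies $\nu(B-x)=0$ for all $x\in G$. We call $\nu$ a *witness*. By restricting and normalising, we may take the witness to have compact support. A *$\mathbf\Pi^0_\xi$ hull* of a Haar null set is a Haar null $\mathbf\Pi^0_\xi$ superset. We write $D(\mathbf\Pi^0_\xi)$ for the class of differences of two $\mathbf\Pi^0_\xi$ sets.

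### Previous results

Answering a question of Mycielski, Elekes and Vidnyánszky [EV] proved that if $G$ is not locally compact, then for each $1\le\xi<\omega_1$ some Borel Haar null set has no $\mathbf\Pi^0_\xi$ hull. Their proof gives no bound on the Borel class of this set. They noted that $\sigma$-compact Haar null sets have $G_\delta$ hulls. They asked whether an $F_\sigma$ Haar null set can fail to have one [EV, Question 5.1], and what the least complexity of a Haar null set without a $\mathbf\Pi^0_\xi$ hull is [EV, Question 5.2].

The best previous result I know of is due to Nagy [N]: in the group $\mathbb Z^\omega$ there is an example in $D(\mathbf\Pi^0_\xi)$ for each $2\le\xi<\omega_1$. Nagy asked whether this can be lowered to $\mathbf\Sigma^0_\xi$ [N, Question 6.1], and left the other abelian groups open. In a particular non-abelian group, Banakh [B] found an $F_\sigma$ Haar null set without a $G_\delta$ hull.

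### New results

**Theorem 1.** *Let $G$ be any abelian Polish group and let $\xi\geq2$ be a countable successor ordinal. Then every $\mathbf\Sigma^0_\xi$ Haar null set has a $\mathbf\Pi^0_\xi$ hull.*

**Theorem 2.** *Let $G$ be a non-locally compact abelian Polish group, $C\subseteq G$ a Cantor set and $2\le\xi<\omega_1$. There is a set $E\in D(\mathbf\Pi^0_\xi)$ that meets each translate of $C$ in at most one point, and so is Haar null, but has no $\mathbf\Pi^0_\xi$ hull. If $\xi$ is a limit ordinal, then $E$ can be chosen in $\mathbf\Sigma^0_\xi$.*

Theorem 2 extends Nagy's theorem to all non-locally compact abelian Polish groups and lowers its complexity bound at every limit level. Theorem 1 shows that the bound cannot be lowered to $\mathbf\Sigma^0_\xi$ at any successor level. Together they answer all three questions:

> In a non-locally compact abelian Polish group, for $2\le\xi<\omega_1$, a $\mathbf\Sigma^0_\xi$ Haar null set without a $\mathbf\Pi^0_\xi$ hull exists if and only if $\xi$ is a limit ordinal.

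The classes in Theorem 2 are exact, in the sense that their dual classes contain no examples. For limit $\xi$ this is trivial. For successor $\xi$, the complement of a $D(\mathbf\Pi^0_\xi)$ set is the union of a $\mathbf\Sigma^0_\xi$ set and a $\mathbf\Pi^0_\xi$ set. If such a union is Haar null, it has a $\mathbf\Pi^0_\xi$ hull by Theorem 1. Banakh's example shows that commutativity cannot be dropped from Theorem 1.

Following Darji [D], a set is *Haar meager* if it lies in a Borel set $B$ for which there are a nonempty compact metric space $X$ and a continuous $f:X\to G$ with $f^{-1}(B-x)$ meager for all $x$. Doležal and Vlasák [DV] showed that non-locally compact abelian Polish groups contain Borel Haar meager sets with no $\mathbf\Sigma^0_\xi$ Haar meager superset; see also [BGJS] for more general ideals. Nagy asked for the least complexity of such a set [N, Question 6.9]. We answer this for the same groups. Here there is no distinction between limits and successors.

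**Theorem 3.** *Let $G$ be a non-locally compact abelian Polish group, $C\subseteq G$ a Cantor set and $1\le\xi<\omega_1$. There is a $\mathbf\Pi^0_\xi$ set that meets each translate of $C$ in at most one point, and so is Haar meager, but lies in no $\mathbf\Sigma^0_\xi$ Haar meager set.*

The main new argument is the recurrence argument in Proposition 7, which gives Theorem 1 for $\xi\geq3$. Theorems 2 and 3 follow the scheme of [EV], [DV] and [N]: translate compact sets apart, then select a point from each so as to diagonalise against a universal set. We control the complexity by making the translations continuous in a parameter. As in [N], the selection in Theorem 2 uses a theorem of Holický.

We use standard descriptive set theory from [K], including the following fact.

**(M)** If $X,Y$ are Polish, $\mu$ is a Borel probability measure on $Y$ and $S\in\mathbf\Sigma^0_\beta(X\times Y)$, then $\{x:\mu(S_x)>\theta\}\in\mathbf\Sigma^0_\beta$ for every real $\theta$.

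For $\beta=1$ this follows from Fatou's lemma. The general case follows by induction, writing $S$ as an increasing union of sets of lower multiplicative classes.

## 2. Hulls exist at successor levels

We show that a $\mathbf\Pi^0_\alpha$ Haar null set lies in $\mathbf\Sigma^0_\alpha$ sets all of whose translates have uniformly small measure. For $\alpha=1$ the original witness works. For $\alpha\ge2$ we change the measure.

### Closed sets

**Lemma 4.** *Let $F\subseteq G$ be closed and Haar null, with a witness $\nu$ supported on a compact set $K$. For every $\varepsilon>0$ there is an open $U\supseteq F$ with $\nu(U-x)\le\varepsilon$ for all $x\in G$.*

*Proof.* We may assume $F\neq\emptyset$. Put
$$F_n=\{y:d(y,F)\le2^{-n}\},\qquad O_n=\{x:\nu(F_n-x)<\varepsilon\},\qquad W_n=\{y:y-K\subseteq O_n\}.$$
The sets $O_n$ are open by (M), and they increase to $G$. Since $K$ is compact, the sets $W_n$ are also open and increase to $G$. Hence $U=\bigcup_n(W_n\cap\operatorname{int}F_n)$ is an open superset of $F$.

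Given $x$, let $n$ be least with $x\in O_n$. If $k\in K$ and $x+k\in W_m\cap F_m$, then $x\in O_m$. So $m\ge n$ and $x+k\in F_n$. Thus $\nu(U-x)\le\nu(F_n-x)<\varepsilon$. ∎

### An almost invariant measure

Fix a Borel probability measure $\nu$ on $G$ with compact support $K$. For a Borel map $\pi:K\to G$, let $\nu_\pi$ be the image of $\nu$ under $k\mapsto k-\pi(k)$.

**Lemma 5.** *There is a Borel probability measure $\lambda$ on $G$ with the following property. For every $\delta>0$ there is a Borel map $\pi:K\to G$ with finite range such that*
$$|(\lambda*\nu_\pi)(S)-\lambda(S)|\le\delta\quad\text{for all Borel }S\subseteq G.$$

*Proof.* For $m\ge1$, use compactness to choose a Borel map $\pi_m$ with finite range such that $|k-\pi_m(k)|\le2^{-m}/m$ on $K$. Put
$$\nu_m=\nu_{\pi_m},\qquad \lambda_m=\frac1m\sum_{j=0}^{m-1}\nu_m^{*j}.$$
Then $\lambda_m$ is concentrated on $\{g:|g|\le2^{-m}\}$, and
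$$\lambda_m*\nu_m-\lambda_m=\frac1m\left(\nu_m^{*m}-\nu_m^{*0}\right).$$
Let $\lambda$ be the law of the convergent series $\sum_mX_m$, where the $X_m$ are independent with laws $\lambda_m$. For each $m$, the measure $\lambda$ is the convolution of $\lambda_m$ with a probability measure. Hence $|(\lambda*\nu_m)(S)-\lambda(S)|\le1/m$ for all Borel $S$. ∎

We also need a quantitative form of Poincaré recurrence.

**Lemma 6.** *Let $(\Omega,P)$ be a probability space and $J\geq1$ an integer. Let $T:\Omega\to\Omega$ be measurable, with $|P(T^{-1}S)-P(S)|\le J^{-2}$ for all measurable $S$. Then for every measurable $S$, the set*
$$S'=\{w\in S:T^jw\notin S\text{ for all }1\le j\le J\}$$
*has measure at most $2/J$.*

*Proof.* The $J$ sets $T^{-j}S'$, $0\le j<J$, are pairwise disjoint, and each has measure at least $P(S')-1/J$. ∎

### The covering theorem

**Proposition 7.** *Let $\lambda$ be as in Lemma 5 and $2\le\alpha<\omega_1$. Suppose that $A\in\mathbf\Pi^0_\alpha(G)$ and $\nu(A-x)=0$ for all $x$. Then for every $\varepsilon>0$ there is a $\mathbf\Sigma^0_\alpha$ set $U\supseteq A$ with $\lambda(U-x)\le\varepsilon$ for all $x\in G$.*

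*Proof.* Write $A=\bigcap_nA_n$, where $G=A_0\supseteq A_1\supseteq\cdots$ and $A_n\in\mathbf\Sigma^0_{\alpha_n}$ with $\alpha_n<\alpha$. Define the *depth* of $y\in G$ by
$$r(y)=\sup\{n:y\in A_n\}\in\mathbb N\cup\{\infty\}.$$
Thus $r(y)\ge n$ if and only if $y\in A_n$, and $A=\{r=\infty\}$.

The set $U$ will consist of the points that are much deeper than the points a $\nu$-random walk from them is likely to visit. We bound its measure by applying recurrence on a sequence of time scales.

**Step 1: the time scales.** Choose an integer $J_0\ge6/\varepsilon$, and put
$$J_i=2^iJ_0,\qquad a_0=1,\qquad a_{i+1}=J_ia_i+1.$$
Let $\pi_i$ be given by Lemma 5 for $\delta=1/(a_iJ_i^2)$.

Let $\Omega=G\times K\times K\times\cdots$. We write its points as $w=(y,k_1,k_2,\dots)$ and put $r(w)=r(y)$. Define Borel maps of $\Omega$ by
$$\Theta_i(w)=(y+k_1-\pi_i(k_1),k_2,k_3,\dots),\qquad T_i=\Theta_i^{a_i},$$
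$$\sigma_{q,t}(w)=(y+q+k_1+\dots+k_t,\;k_{t+1},k_{t+2},\dots)\qquad(q\in G,\ t\in\mathbb N).$$
Then $\sigma_{q,t}\circ\sigma_{q',t'}=\sigma_{q+q',t+t'}$. Moreover, $T_iw=\sigma_{q,a_i}w$ for some $q$ that depends on $w$ but lies in a finite set independent of $w$. Put
$$\rho(w)=\max_{1\le l\le J_0}r(T_0^lw),\qquad R_i(w)=\max_{1\le j\le J_i}\ \max_{0\le l\le J_0}r\big(T_0^l(T_i^jw)\big).$$
By definition,
$$R_i(w)\ge r(T_i^jw)\quad\text{and}\quad R_i(w)\ge\rho(T_i^jw)\qquad(1\le j\le J_i).\tag{1}$$

There are finite sets $D_0\subseteq D_1\subseteq\cdots\subseteq G\times\{1,2,\dots\}$ such that the following hold for all $w\in\Omega$ and $i\geq0$.

* **(D1)** Each point $T_0^lw$ with $1\le l\le J_0$ equals $\sigma_{q,t}w$ for some $(q,t)\in D_0$.
* **(D2)** Let $w'=T_i^jw$ with $1\le j\le J_i$. Then each point $w''=T_0^l(T_{i+1}^{j'}w)$ with $1\le j'\le J_{i+1}$ and $0\le l\le J_0$ equals $\sigma_{q,t}w'$ for some $(q,t)\in D_i$.

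This is clear for (D1). In (D2) we have $w'=\sigma_{q',\,ja_i}w$ and $w''=\sigma_{q'',\,l+j'a_{i+1}}w$, where $q',q''$ lie in finite sets independent of $w$. So we can take $q=q''-q'$ and $t=l+j'a_{i+1}-ja_i$. Note that $t\ge a_{i+1}-J_ia_i=1$.

**Step 2: the set $U$.** For $y\in G$, let $h_i(y)$ be the least $n$ such that
$$\nu^{*t}(A_n-y-q)\le\frac1{J_i|D_i|}\quad\text{for all }(q,t)\in D_i.$$
Such an $n$ exists, because $D_i$ is finite and, for $t\ge1$, the measure $\nu^{*t}$ vanishes on all translates of $A$. Clearly $h_0\le h_1\le\cdots$. By (M), $\{h_i\le n\}\in\mathbf\Pi^0_{\alpha_n}$, so $\{h_i=n\}\in\mathbf\Delta^0_\alpha$. Define
$$U=\{y:r(y)\ge h_{h_0(y)}(y)\}=\bigcup_{i,n}\big(\{h_0=i\}\cap\{h_i=n\}\cap A_n\big).$$
Then $U\in\mathbf\Sigma^0_\alpha$ and $A\subseteq U$.

**Step 3: reduction to an event $B$.** Fix $x\in G$. Let $\lambda_x(S)=\lambda(S-x)$, and give $\Omega$ the measure $P=\lambda_x\times\nu\times\nu\times\cdots$. The image of $P$ under $\Theta_i$ is $(\lambda_x*\nu_{\pi_i})\times\nu\times\nu\times\cdots$. By Fubini's theorem and the choice of $\pi_i$, this image differs from $P$ by at most $1/(a_iJ_i^2)$ on every Borel set. Hence
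$$|P(T_i^{-1}S)-P(S)|\le J_i^{-2}\quad\text{for all Borel }S\subseteq\Omega.\tag{2}$$

Let
$$\Gamma=\{w:r(\sigma_{q,t}w)<h_i(y)\text{ for all }i\text{ and all }(q,t)\in D_i\},\qquad B=\{w\in\Gamma:y\in U\}.$$
For fixed $y$, $i$ and $(q,t)\in D_i$, the inequality in the definition of $\Gamma$ fails with probability $\nu^{*t}(A_{h_i(y)}-y-q)\le1/(J_i|D_i|)$. So $P(\Omega\setminus\Gamma)\le\sum_i1/J_i=2/J_0$, and
$$\lambda(U-x)\le P(B)+2/J_0.\tag{3}$$
By (D1),
$$\rho(w)<h_0(y)\quad\text{for all }w\in\Gamma.\tag{4}$$

*Claim. Let $w\in\Omega$, $i\ge0$, and $w'=T_i^jw$ with $1\le j\le J_i$. If $w'\in B$ and $\rho(w')\ge i$, then $r(w')>R_{i+1}(w)$.*

Let $y'$ be the first coordinate of $w'$. By (4), $h_0(y')>i$. Since $y'\in U$, we get
$$r(w')\ge h_{h_0(y')}(y')\ge h_i(y').$$
Since $w'\in\Gamma$, (D2) gives $h_i(y')>R_{i+1}(w)$. This proves the Claim.

**Step 4: recurrence.** Put $S_0=B$ and, for $i\ge1$,
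$$S_i=\{w\in B:\rho(w)\ge i\text{ and }\rho(w)>R_i(w)\}.$$
These sets are Borel. We show that
$$\text{if }w\in S_i\text{ and }w'=T_i^jw\in S_i\text{ for some }1\le j\le J_i,\text{ then }w\in S_{i+1}.\tag{5}$$

For $i=0$, the definition of $\rho$ and the Claim give $\rho(w)\ge r(w')>R_1(w)\ge0$. So $w\in S_1$.

For $i\ge1$, (1) gives
$$\rho(w)>R_i(w)\ge\rho(w')\ge i,$$
so $\rho(w)\ge i+1$. Also, (1) and the Claim give
$$\rho(w)>R_i(w)\ge r(w')>R_{i+1}(w).$$
So $w\in S_{i+1}$, and (5) is proved.

By (2), (5) and Lemma 6, $P(S_i)\le P(S_{i+1})+2/J_i$ for all $i$. By (4), $S_i\subseteq\{w:h_0(y)>i\}$. Since $h_0$ is finite everywhere, $P(S_i)\to0$. Therefore
$$P(B)\le\sum_{i\geq0}2/J_i=4/J_0.$$
Now (3) yields $\lambda(U-x)\le6/J_0\le\varepsilon$. The set $U$ was defined without reference to $x$, so the proof is complete. ∎

**Proof of Theorem 1.** Let $\xi=\alpha+1$, and let $A\in\mathbf\Sigma^0_\xi$ be Haar null with a compactly supported witness $\nu$. Write $A=\bigcup_{j\ge1}A^j$ with $A^j\in\mathbf\Pi^0_\alpha$. If $\alpha=1$, put $\lambda=\nu$. Otherwise take $\lambda$ from Lemma 5. In both cases $\lambda$ depends only on $\nu$.

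By Lemma 4 or Proposition 7, there are $\mathbf\Sigma^0_\alpha$ sets $U_{j,m}\supseteq A^j$ with $\lambda(U_{j,m}-x)\le2^{-j-m}$ for all $x$. Then
$$H=\bigcap_m\bigcup_jU_{j,m}$$
is a $\mathbf\Pi^0_{\alpha+1}$ superset of $A$, and $\lambda(H-x)=0$ for all $x$. ∎

## 3. Translating compact sets apart continuously

From now on $G$ is not locally compact. Let $Z=\mathbb N^{\mathbb N}$ with its usual complete metric. Let $\mathcal K(G)$ be the space of nonempty compact subsets of $G$ with the Hausdorff metric. The next lemma is a continuous version of [EV, Proposition 3.5], which builds on ideas of Solecki [S1, S2].

**Lemma 8.** *Let $z\mapsto K_z$ be a continuous map $Z\to\mathcal K(G)$, and let $C\in\mathcal K(G)$. There is a continuous $\tau:Z\to G$ such that:*

1. *the map $\Phi(z,g)=\tau(z)+g$ is a homeomorphism from the closed set $M=\{(z,g):g\in K_z\}$ onto a closed subset of $G$;*
2. *each translate of $C$ meets $\tau(z)+K_z$ for at most one $z$.*

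*Proof.* We may assume $0\in C$. The compact set $L_z=K_z-C$ contains $K_z$ and depends continuously on $z$.

No ball in $G$ is totally bounded. So for each $\varepsilon>0$ there is $\delta>0$ such that $\{g:|g|<\varepsilon\}$ contains an infinite $3\delta$-separated set. Only finitely many points of that set lie within distance $\delta$ of any given compact set. Hence
$$\text{for every compact }L\text{ there is }g\text{ with }|g|<\varepsilon\text{ and }d(g,L)\ge\delta.\tag{6}$$
Put $\varepsilon_0=1$. Given $\varepsilon_n$, choose $\delta_n$ for it as in (6), and put $\varepsilon_{n+1}=\min(\varepsilon_n/2,\delta_n/16)$.

Choose successively refining countable partitions $\mathcal P_n$ of $Z$ into nonempty clopen sets of diameter at most $2^{-n}$, such that $L_z$ varies by at most $\delta_n/8$ on each piece of $\mathcal P_n$. Starting from $\tau_{-1}=0$, we define maps $\tau_n:Z\to G$ that are constant on the pieces of $\mathcal P_n$.

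Enumerate $\mathcal P_n$ as $V_0,V_1,\dots$, pick $z_j\in V_j$, and put $L^j=\tau_{n-1}(z_j)+L_{z_j}$. By (6), we can successively choose $g_j$ with $|g_j|<\varepsilon_n$ at distance at least $\delta_n$ from $\bigcup_{i<j}(g_i+L^i-L^j)$. The sets $g_j+L^j$ are then at mutual distance at least $\delta_n$. Put $\tau_n=\tau_{n-1}+g_j$ on $V_j$.

The $\tau_n$ converge uniformly to a continuous map $\tau$, and $|\tau(z)-\tau_n(z)|\le2\varepsilon_{n+1}\le\delta_n/8$. So if $z,z'$ lie in different pieces of $\mathcal P_n$, then
$$d\big(\tau(z)+L_z,\ \tau(z')+L_{z'}\big)\ge\delta_n/2.\tag{7}$$
In particular, the sets $\tau(z)+L_z$ are pairwise disjoint. If $x+C$ meets $\tau(z)+K_z$, then $x\in\tau(z)+L_z$. This proves assertion 2.

The map $\Phi$ is continuous and injective on $M$. Suppose that $(z_i,g_i)\in M$ and $\Phi(z_i,g_i)\to y$. By (7), for each $n$ the $z_i$ eventually lie in a single piece of $\mathcal P_n$. So they converge to some $z$, and $(z_i,g_i)\to(z,y-\tau(z))\in M$. This proves assertion 1. ∎

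We use the lemma as follows. Let $\Lambda\subseteq M$ be the graph of a partial function from $Z$ to $G$. Then $\Phi(\Lambda)$ meets each translate of $C$ in at most one point. If $\xi\ge2$ and $\Lambda$ belongs to $\mathbf\Sigma^0_\xi$, $\mathbf\Pi^0_\xi$ or $D(\mathbf\Pi^0_\xi)$, then $\Phi(\Lambda)$ belongs to the same class in $G$.

## 4. Proof of Theorem 2

We use the following result of Holický [H, Lemma 2.1 and Theorem 3.5], in the form recorded in [N, Corollary 4.2].

**Selection theorem.** *Let $X,Y$ be Polish spaces and $2\le\beta<\omega_1$. Let $(\mu_x)_{x\in X}$ be Borel probability measures on $Y$ such that $x\mapsto\mu_x(O)$ is lower semicontinuous for every open $O\subseteq Y$. Let $S\in\mathbf\Sigma^0_\beta(X\times Y)$. Then $Q=\{x:\mu_x(S_x)>0\}$ is in $\mathbf\Sigma^0_\beta$, and there is a function $Q\to Y$ whose graph is contained in $S$ and is $\mathbf\Pi^0_\beta$ relative to $Q\times Y$.*

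In particular, this graph is a $D(\mathbf\Pi^0_\beta)$ subset of $X\times Y$.

Let $\operatorname{Prob}(G)$ be the Polish space of Borel probability measures on $G$ with the weak topology. The set
$$\{(\mu,K,c)\in\operatorname{Prob}(G)\times\mathcal K(G)\times2^{\mathbb N}:\mu(K)=1\}$$
is closed, being the zero set of the continuous function $\int\min(1,d(g,K))\,d\mu(g)$. Hence there is a continuous surjection $z\mapsto(\mu_z,K_z,c_z)$ from $Z$ onto this set. By the portmanteau theorem, the family $(\mu_z)$ satisfies the hypothesis of the selection theorem.

Apply Lemma 8 to $(K_z)$ and $C$. Let $W\subseteq2^{\mathbb N}\times G$ be a universal $\mathbf\Sigma^0_\xi$ set [K, 22.3], and put
$$S=\{(z,g)\in M:\tau(z)+g\in W_{c_z}\}\in\mathbf\Sigma^0_\xi(Z\times G).$$
The selection theorem gives a graph $\Lambda\subseteq S$ in $D(\mathbf\Pi^0_\xi)$ with domain $Q=\{z:\mu_z(S_z)>0\}$.

If $\xi$ is a limit ordinal, we choose $\Lambda$ differently. Write $S=\bigcup_nS^n$ with $S^n\in\mathbf\Sigma^0_{\beta_n}$ and $2\le\beta_n<\xi$. The selection theorem gives graphs $\Lambda^n\subseteq S^n$ in $D(\mathbf\Pi^0_{\beta_n})$ with domains $Q^n=\{z:\mu_z(S^n_z)>0\}\in\mathbf\Sigma^0_{\beta_n}$. Put
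$$\Lambda=\bigcup_n\Big(\Lambda^n\setminus\bigcup_{m<n}(Q^m\times G)\Big).$$
This is again a graph contained in $S$, with domain $\bigcup_nQ^n=Q$. Since $\xi$ is a limit, each term of the union has Borel class below $\xi$. So $\Lambda\in\mathbf\Sigma^0_\xi$.

In either case let $E=\Phi(\Lambda)$. By Section 3, $E$ has the required class and meets each translate of $C$ in at most one point. Any atomless probability measure on $C$ witnesses that $E$ is Haar null.

Let $H\in\mathbf\Pi^0_\xi$ be Haar null, with a compactly supported witness $\mu$. Choose $z$ with $\mu_z=\mu$ and $W_{c_z}=G\setminus H$. Then $S_z=K_z\setminus(H-\tau(z))$ has $\mu_z$-measure $1$. So there is $g$ with $(z,g)\in\Lambda$, and $\tau(z)+g\in E\setminus H$. Thus $E$ has no $\mathbf\Pi^0_\xi$ hull. ∎

## 5. Proof of Theorem 3

For $\xi=1$ a singleton works, since no nonempty open set is Haar meager [D]. Assume $\xi\ge2$.

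For a finite binary string $u$, let $[u]\subseteq2^{\mathbb N}$ be the set of its infinite extensions. Call a subset of $Z\times2^{\mathbb N}$ *$\beta$-open* if it is a countable union of sets $V\times[u]$ with $V\in\mathbf\Delta^0_\beta(Z)$. We need a standard parametrised form of the Baire property.

**Lemma 9.** *For every $X\in\mathbf\Sigma^0_\beta(Z\times2^{\mathbb N})$ there are $\beta$-open sets $O,N^0,N^1,\dots$ such that every section $N^j_z$ is dense, and $X$ agrees with $O$ on $\bigcap_jN^j$.*

*Proof.* For $\beta=1$ take $O=X$ and $N^j=Z\times2^{\mathbb N}$.

For $\beta>1$, write $X$ as the union of the complements of sets $X^i\in\mathbf\Sigma^0_{\beta_i}$ with $\beta_i<\beta$. By induction choose $O^i$ and $(N^{i,j})_j$ for $X^i$. The set
$$\widetilde O^i=\bigcup_u\big(\{z:O^i_z\cap[u]=\emptyset\}\times[u]\big)$$
is $\beta$-open, because each set in braces is $\mathbf\Pi^0_{\beta_i}$. It is disjoint from $O^i$, and $O^i\cup\widetilde O^i$ has dense sections. Take $O=\bigcup_i\widetilde O^i$, and let $(N^j)$ list all the sets $N^{i,j}$ and $O^i\cup\widetilde O^i$. ∎

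Let $z\mapsto(f_z,c_z)$ be a continuous surjection from $Z$ onto $\mathcal C(2^{\mathbb N},G)\times2^{\mathbb N}$, where the space of continuous functions carries the uniform metric. Apply Lemma 8 to $K_z=f_z(2^{\mathbb N})$ and $C$. Let $W\subseteq2^{\mathbb N}\times G$ now be a universal $\mathbf\Pi^0_\xi$ set, and put
$$S=\{(z,v)\in Z\times2^{\mathbb N}:\tau(z)+f_z(v)\in W_{c_z}\}\in\mathbf\Pi^0_\xi.$$

Write $S$ as a countable intersection of sets of additive classes below $\xi$. Apply Lemma 9 to each of them, and list all the resulting sets as $O^0,O^1,\dots$. Then:

* $O^j$ is $\beta_j$-open for some ordinals $\beta_0\le\beta_1\le\cdots$ below $\xi$;
* $\bigcap_jO^j\subseteq S$;
* if $S_z$ is comeager, then every $O^j_z$ is dense.

Write $O^j=\bigcup_iV_{j,i}\times[u_{j,i}]$ with $V_{j,i}\in\mathbf\Delta^0_{\beta_j}$. We may assume that whenever a pair $(V,u)$ occurs in this list, so does $(V,u')$ for every finite extension $u'$ of $u$.

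Let $s_0(z)$ be the empty string. If $s_j(z)$ is defined, let $s_{j+1}(z)=u_{j,i}$ for the least $i$ such that $z\in V_{j,i}$ and $u_{j,i}$ properly extends $s_j(z)$. If there is no such $i$, leave $s_{j+1}(z)$ undefined. Given the value of $s_j(z)$, the condition that a particular $i$ is chosen is $\mathbf\Delta^0_{\beta_j}$. So by induction
$$Z_{j,u}=\{z:s_j(z)\text{ is defined and equals }u\}\in\mathbf\Sigma^0_{\beta_j}.$$

Let $Q$ be the set of $z$ for which every $s_j(z)$ is defined. It contains every $z$ for which $S_z$ is comeager. For $z\in Q$, the point $s(z)=\bigcup_js_j(z)$ lies in $\bigcap_jO^j_z\subseteq S_z$. By continuity of each $f_z$, the graph $\Lambda=\{(z,f_z(s(z))):z\in Q\}\subseteq M$ satisfies
$$\Lambda=\bigcap_j\bigcup_u\big\{(z,g):z\in Z_{j,u}\text{ and }d\big(g,f_z([u])\big)<2^{-j}\big\}.$$
The distance condition is open in $(z,g)$, so the $j$-th union is $\mathbf\Sigma^0_{\beta_j}$. Hence $\Lambda\in\mathbf\Pi^0_\xi$.

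By Section 3, $E=\Phi(\Lambda)$ is $\mathbf\Pi^0_\xi$ and meets each translate of $C$ in at most one point. The inclusion $C\to G$ witnesses that $E$ is Haar meager.

Let $H\in\mathbf\Sigma^0_\xi$ be Haar meager. By [DV, Proposition 3], the witnessing compact space can be taken to be the Cantor space. So there is a continuous $f:2^{\mathbb N}\to G$ with $f^{-1}(H-x)$ meager for all $x$. Choose $z$ with $f_z=f$ and $W_{c_z}=G\setminus H$. Then $S_z$ is comeager, so $z\in Q$ and $\tau(z)+f_z(s(z))\in E\setminus H$. ∎

## References

Numbered statements from [DV], [EV] and [N] refer to the arXiv versions.

[B] T. Banakh, *A Polish group containing a Haar null $F_\sigma$-subgroup that cannot be enlarged to a Haar null $G_\delta$-set*, arXiv:1604.00150.

[BGJS] T. Banakh, S. Głąb, E. Jabłońska, J. Swaczyna, *Haar-$\mathcal I$ sets: looking at small sets in Polish groups through compact glasses*, arXiv:1803.06712.

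[Ch] J. P. R. Christensen, *On sets of Haar measure zero in abelian Polish groups*, Israel J. Math. 13 (1972), 255–260.

[D] U. B. Darji, *On Haar meager sets*, Topology Appl. 160 (2013), 2396–2400.

[DV] M. Doležal, V. Vlasák, *Haar meager sets, their hulls, and relationship to compact sets*, arXiv:1603.09510.

[EV] M. Elekes, Z. Vidnyánszky, *Haar null sets without $G_\delta$ hulls*, arXiv:1312.7667.

[H] P. Holický, *Borel classes of uniformizations of sets with large sections*, Fund. Math. 207 (2010), 145–160.

[K] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[N] D. Nagy, *Low-complexity Haar null sets without $G_\delta$ hulls in $\mathbb Z^\omega$*, arXiv:1610.06741.

[S1] S. Solecki, *On Haar null sets*, Fund. Math. 149 (1996), 205–210.

[S2] S. Solecki, *Haar null and non-dominating sets*, Fund. Math. 170 (2001), 197–217.
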